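\documentclass[11pt,letterpaper]{amsart}

\usepackage[letterpaper,top=3.8cm,bottom=3.8cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\e}{\epsilon}
\renewcommand{\t}{\tau}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Codes of symmetric bilinear forms]{Short proofs for codes of symmetric bilinear forms over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be an additive group of symmetric $m\times m$ matrices over $\F_q$ whose nonzero elements have rank at least $d$. Schmidt obtained the sharp upper bound for $\abs{Y}$ from the eigenvalues of the association scheme of symmetric bilinear forms. We give a one-page proof of this bound, which uses no eigenvalues and treats all $m$, $d$, and $q$ at once. It rests on a divisibility property of the moments of the corank. For odd $q$, we also give a short derivation of the eigenvalues themselves, in which counting the roots of two polynomials replaces setting up and solving recurrences.
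\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. We write $X(m,q)$ for the space of symmetric $m\times m$ matrices over $\F_q$, which we also regard as symmetric bilinear forms on $\F_q^m$. For $1\le d\le m$, a nonempty subset of $X(m,q)$ is a \emph{$d$-code} if any two of its elements differ by a matrix of rank at least $d$, and it is \emph{additive} if it is a group under addition. The main theorem of Schmidt~\cite[Theorem~3.3]{Sch2015} says that, for odd $q$, an additive $d$-code $Y$ satisfies
\begin{equation}
\abs{Y}\le
\begin{cases}
q^{m(m-d+2)/2}     & \text{if $m-d$ is even}\\[1ex]
q^{(m+1)(m-d+1)/2} & \text{if $m-d$ is odd}.
\end{cases}   \label{eqn:bound}
\end{equation}
This is sharp~\cite[Section~4]{Sch2015} and remains true for even $q$~\cite[Theorem~4.3]{Sch2020}. Additivity can be dropped when $d$ is odd, but in general not when $d$ is even~\cite{CosMarPav2022},~\cite{MesZul2026}.

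The proofs in~\cite{Sch2015} and~\cite{Sch2020} begin by determining the eigenvalues of an association scheme on $X(m,q)$. This is done by deriving recurrences and solving them in terms of generalised Krawtchouk polynomials, with separate work for even~$q$. The bound then follows from a positivity argument for odd $d$ and from a divisibility argument for even $d$. A more elementary method is due to Gow~\cite{Gow2017} (see also~\cite{DumGowShe2011}), who counts the common zeros of the forms in $Y$ and of their Hermitian extensions. His results concern subspaces with two or three nonzero ranks; he is credited in~\cite{Sch2015} with the cases $d=m-1$ and $d=m-2$ of~\eqref{eqn:bound}.

In Section~\ref{sec:bound} we prove~\eqref{eqn:bound} for all parameters by a single argument. The new ingredient is Lemma~\ref{lem:moments}, which states that $\abs{Y}$ divides $q^{k(m-k+1)}$ times the $k$-th moment of the size of the kernel, taken over the elements of $Y$ with a given parity of the rank. Its first case comes from Gow's two counting formulae~\cite{Gow2017}, and the others follow by induction on~$k$. We then sum over $Y$ a polynomial that vanishes at the nonzero codewords. This last device goes back to Blichfeldt~\cite{Bli1904} and is the one behind~\cite[Lemma~3.6]{Sch2015}; character arguments of this kind were applied to Hermitian matrices in~\cite{GowLavSheVan2014}. The gain is that the Fourier expansion of the polynomial is never needed. The corresponding problem for additive codes of alternating matrices has recently been treated by Santonastaso~\cite{San2026}.

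In Section~\ref{sec:scheme} we turn to the other principal result of~\cite{Sch2015}, the formulae for the eigenvalues when $q$ is odd. Apart from~\cite{Sch2015} and~\cite{Sch2020}, these numbers have been computed by Kawamura~\cite{Kaw2020}, again recursively. We obtain them from four Fourier transforms, which correspond to the four combinations of eigenvalues singled out in~\cite[Lemma~3.2]{Sch2015}. The transforms are established in the appendix. We show there that a function invariant under congruence is a pair of polynomials in a Gauss sum, after which each transform is fixed by its leading coefficients. We also recover the bound for nonadditive codes and odd~$d$. Section~\ref{sec:bound} is independent of all this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounds on additive codes}
\label{sec:bound}

Throughout the paper, $\chi$ is a nontrivial character of $(\F_q,+)$. For $A\in X(m,q)$, let $\kappa(A)=m-\rank(A)$, so that the kernel of $A$ has $q^{\kappa(A)}$ elements.

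\begin{theorem}
\label{thm:bound}
For every prime power $q$, every additive $d$-code $Y$ in $X(m,q)$ satisfies~\eqref{eqn:bound}.
\end{theorem}

We shall deduce the theorem from the following lemma, which involves no assumption on the ranks.

\begin{lemma}
\label{lem:moments}
Fix $e\in\{0,1\}$. For an additive subset $Y$ of $X(m,q)$, put
\[
M_k(Y)=\sum_{\substack{A\in Y\\ \rank(A)\equiv e\;(\mathrm{mod}\;2)}}q^{k\kappa(A)}.
\]
If $1\le k\le m/2+1$, then $\abs{Y}$ divides $q^{k(m-k+1)}M_k(Y)$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $m$ simultaneously. First let $k=1$. Denoting conjugation in $\F_{q^2}$ by a bar, we have
\[
\sum_{x,y\in\F_q^m}\chi(x^TAy)=q^{m+\kappa(A)}
\quad\text{and}\quad
\sum_{z\in\F_{q^2}^m}\chi(\bar z^TAz)=(-1)^{\rank(A)}q^{m+\kappa(A)}.
\]
For the first identity, sum over $x$ first. For the second, view $A$ as a Hermitian matrix over $\F_{q^2}$. In suitable coordinates, $\bar z^TAz$ is then the sum of the norms of $\rank(A)$ of the coordinates (see~\cite{Tay1992}, for example). Each of these contributes the factor $\sum_{w\in\F_{q^2}}\chi(\bar ww)=1-(q+1)=-q$, and every other coordinate contributes~$q^2$.

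As a function of $A$, each summand above is a character of $Y$. Let $Z_1$ and $Z_2$ be the numbers of pairs $(x,y)$ and of vectors $z$, respectively, for which this character is trivial. Summing both identities over $Y$ gives
\[
2q^mM_1(Y)=\abs{Y}\,\big(Z_1+(-1)^eZ_2\big).
\]
The involutions $(x,y)\mapsto(y,x)$ and $z\mapsto\bar z$ preserve the two sets being counted. In both sets, the fixed points correspond to those $x\in\F_q^m$ with $\chi(x^TAx)=1$ for all $A\in Y$. Hence $Z_1\equiv Z_2\pmod 2$, which settles the case $k=1$.

Now let $k\ge 2$. For nonzero $x\in\F_q^m$, let $Y_x$ be the kernel of the homomorphism $Y\to\F_q^m$ given by $A\mapsto Ax$, so that $\abs{Y}$ divides $q^m\abs{Y_x}$. Passing to the quotient $\F_q^m/\F_qx$, we regard $Y_x$ as an additive subset of $X(m-1,q)$; this preserves ranks and lowers $\kappa$ by $1$. Since $A$ has $q^{\kappa(A)}-1$ nonzero vectors in its kernel, we have
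\begin{equation}
M_k(Y)=M_{k-1}(Y)+q^{k-1}\sum_{x\ne 0}M_{k-1}(Y_x).   \label{eqn:shortening}
\end{equation}
The induction hypothesis applies to $Y$ and to each $Y_x$. It shows that $\abs{Y}$ divides
\[
q^{(k-1)(m-k+2)}M_{k-1}(Y)\quad\text{and}\quad q^{m+(k-1)(m-k+1)}M_{k-1}(Y_x).
\]
The first exponent is at most $k(m-k+1)$, because $2k\le m+2$, and the second equals $k(m-k+1)+k-1$. Thus, after multiplication by $q^{k(m-k+1)}$, every term on the right-hand side of~\eqref{eqn:shortening} is divisible by~$\abs{Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write $m-d=2j-2+\sigma$ with $\sigma\in\{0,1\}$. Then $1\le j\le(m+1)/2$, and the claim is that $\abs{Y}\le q^{j(m+\sigma)}$. Let $\ell(A)$ be whichever of $\kappa(A)$ and $\kappa(A)+1$ is congruent to $\sigma$ modulo $2$.

The difference $\ell(A)-\kappa(A)$ depends only on the parity of $\rank(A)$. Hence Lemma~\ref{lem:moments}, applied with both values of $e$, shows that $\abs{Y}$ divides $q^{k(m-k+1)}\sum_{A\in Y}q^{k\ell(A)}$ for $1\le k\le j$, and this is trivially true for $k=0$. As $k(m-k+1)$ increases on $0\le k\le j$, we find by expanding the product that $\abs{Y}$ divides
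\[
q^{j(m-j+1)}\sum_{A\in Y}\;\prod_{i=0}^{j-1}\big(q^{\ell(A)}-q^{2i+\sigma}\big).
\]
Every nonzero $A\in Y$ has $\kappa(A)\le 2j-2+\sigma$, so its product vanishes. On the other hand, $\ell(0)\ge m>2j-2+\sigma$, so the product for $A=0$ is $q^{j(j-1+\sigma)}$ times an integer coprime to $q$. Since $\abs{Y}$ divides a power of $q$, it therefore divides
\[
q^{j(m-j+1)}\,q^{j(j-1+\sigma)}=q^{j(m+\sigma)}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The association scheme of symmetric bilinear forms}
\label{sec:scheme}

\subsection{The $Q$-numbers}

From now on $q$ is odd and $X=X(m,q)$. Let $\eta$ be the quadratic character of $\F_q$, and put $\theta=\eta(-1)$ and $\gamma=\sum_{y\in\F_q^*}\eta(y)\chi(y)$. We use the following standard facts (see~\cite[Chapters~5 and~6]{LidNie1997}). We have $\gamma^2=\theta q$ and $\sum_{y\in\F_q}\chi(ay^2)=\eta(a)\gamma$ for $a\ne 0$. Every $A\in X$ of rank $i$ is congruent to a matrix $\diag(a_1,\dots,a_i,0,\dots,0)$, and its congruence class is determined by $i$ and the \emph{type} $\t=\eta(a_1\cdots a_i)$. Denote this class by $X_{i,\t}$. It follows that
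\begin{equation}
\omega(A):=q^{-m}\sum_{x\in\F_q^m}\chi(x^TAx)=\t\,(\gamma/q)^i\quad\text{for $A\in X_{i,\t}$}.   \label{eqn:omega}
\end{equation}
In particular, $\omega(A)=\t\,\theta^sq^{-s}$ if $i=2s$.

The characters of $(X,+)$ are the functions $\ang{\,\cdot\,,B}$ with $B\in X$, where $\ang{A,B}=\chi(\tr(AB))$. The classes $X_{i,\t}$ define an association scheme, whose eigenvalues are the complex conjugates of the \emph{$Q$-numbers}
\[
Q_{k,\e}(i,\t)=\sum_{B\in X_{k,\e}}\ang{A,B}\quad\text{for $A\in X_{i,\t}$}.
\]
We shall only use this definition. Clearly $Q_{0,1}(i,\t)=1$ and $Q_{k,\e}(0,1)=\abs{X_{k,\e}}$. To describe the other values, put
\begin{equation}
D_j=\prod_{h=0}^{j-1}(q^{2j}-q^{2h})\quad\text{and}\quad {a\brack j}=\frac{1}{D_j}\prod_{h=0}^{j-1}(q^{2a}-q^{2h})   \label{eqn:binomial}
\end{equation}
for $a,j\ge 0$, and let ${a\brack -1}=0$. For $m\ge0$, write $n=\floor{m/2}$ and $c_m=q^{2\ceil{m/2}-1}$, so that $c_m^{\,n}=q^{m(m-1)/2}$. For $0\le s\le n$, the values $F^{(m)}_r(s)$ of the generalised Krawtchouk polynomials are the unique solution of the triangular system
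\begin{equation}
\sum_{r=0}^n{n-r\brack n-j}F^{(m)}_r(s)={n-s\brack j}c_m^{\,j}\quad\text{for $0\le j\le n$}   \label{eqn:def_F}
\end{equation}
(see~\cite[(29)]{DelGoe1975}). We put $F^{(m)}_r(s)=0$ if $r<0$ or $r>n$.

\begin{theorem}[{\cite[Theorem~2.2]{Sch2015}}]
\label{thm:eigenvalues}
For $k,i\ge 1$, the numbers $Q_{k,\e}(i,\t)$ satisfy
\begin{align*}
2Q_{2r+1,\e}(2s+1,\t)&=-q^{2r}F^{(m-1)}_r(s)+\e\t\,\theta^{r+s}q^{m-s+r-1}\gamma\,F^{(m-1)}_r(s),\\
2Q_{2r,\e}(2s+1,\t)&=q^{2r}F^{(m-1)}_r(s)+\e\,\theta^rq^rF^{(m)}_r(s),\\
2Q_{2r+1,\e}(2s,\t)&=-q^{2r}F^{(m-1)}_r(s-1)+\t\,\theta^sq^{m-s+2r}F^{(m-2)}_r(s-1),\\
2Q_{2r,\e}(2s,\t)&=q^{2r}F^{(m-1)}_r(s-1)-\t\,\theta^sq^{m-s+2r-2}F^{(m-2)}_{r-1}(s-1)\\
&\qquad+\e\,\theta^rq^rF^{(m)}_r(s).
\end{align*}
\end{theorem}

The theorem is a coordinate form of the next proposition. For $f:X\to\mathbb{C}$, write $\widehat f(A)=\sum_{B\in X}f(B)\ang{A,B}$. Let $n=\floor{m/2}$ and $N=\ceil{m/2}$. For $A$ of rank~$i$, define
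\begin{align*}
\alpha_j(A)&={N-\ceil{i/2}\brack j}, &
\phi_j(A)&=\omega(A){n-\floor{i/2}\brack j}\quad\text{if $i$ is even},\\
\beta_j(A)&={n-\floor{i/2}\brack j}, &
\psi_j(A)&=\omega(A){N-1-\floor{i/2}\brack j}\quad\text{if $i$ is odd},
\end{align*}
and let $\phi_j$ and $\psi_j$ vanish on ranks of the other parity.

\begin{proposition}
\label{pro:transforms}
Whenever both subscripts are nonnegative, we have
\begin{align*}
\widehat\alpha_{N-j}&=c_{m+1}^{\,j}\,\alpha_j, &
\widehat\phi_{n-j}&=c_m^{\,j}\,\beta_j,\\
\widehat\beta_{n-j}&=q^mc_m^{\,j}\,\phi_j, &
\widehat\psi_{N-1-j}&=q^{m-1}\gamma\,c_{m-1}^{\,j}\,\psi_j.
\end{align*}
\end{proposition}

The proof is given in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:eigenvalues}]
Fix $A\in X_{i,\t}$ and put $s=\floor{i/2}$. Let $S_k$ and $R_k$ be $Q_{k,1}(i,\t)+Q_{k,-1}(i,\t)$ and $Q_{k,1}(i,\t)-Q_{k,-1}(i,\t)$, where empty classes contribute zero. Evaluate the identities of Proposition~\ref{pro:transforms} at $A$ and group the terms on the left by rank. By~\eqref{eqn:omega}, each identity becomes a multiple of a system~\eqref{eqn:def_F}, and so
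\begin{align*}
S_{2r-1}+S_{2r}&=F^{(m+1)}_r(\ceil{i/2}),\\
R_{2r}&=\theta^rq^rF^{(m)}_r(s),\\
S_{2r}+S_{2r+1}&=\t\,\theta^sq^{m-s}F^{(m)}_r(s)&&\text{for even $i$, and $0$ for odd $i$},\\
R_{2r+1}&=\t\,\theta^{r+s}q^{m-s+r-1}\gamma\,F^{(m-1)}_r(s)&&\text{for odd $i$, and $0$ for even $i$}.
\end{align*}
To separate the $S_k$, we use the known identity
\[
F^{(m+2)}_r(t+1)=q^{2r}F^{(m)}_r(t)-q^{2r-2}F^{(m)}_{r-1}(t).
\]
It holds because its right-hand side solves the system that defines its left-hand side, in view of $c_{m+2}=q^2c_m$ and ${n+1-r\brack n+1-j}-{n-r\brack n+1-j}=q^{2(j-r)}{n-r\brack n-j}$. The partial sums therefore telescope:
\begin{align*}
S_0+\dots+S_{2r}&=q^{2r}F^{(m-1)}_r(\ceil{i/2}-1),\\
S_0+\dots+S_{2r+1}&=\t\,\theta^sq^{m-s+2r}F^{(m-2)}_r(s-1)\quad\text{for even $i$, and $0$ for odd $i$}.
\end{align*}
Take differences and substitute into $2Q_{k,\e}(i,\t)=S_k+\e R_k$.
\end{proof}

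%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Codes that need not be additive}

A subset $Y$ of $X$ is a \emph{$t$-design} if $\sum_{A\in Y}\ang{A,B}=0$ whenever $1\le\rank(B)\le t$. Its \emph{inner distribution} consists of the numbers $a_{i,\t}$, where $\abs{Y}a_{i,\t}$ counts the pairs $(A,A')\in Y\times Y$ with $A-A'\in X_{i,\t}$. For completeness we recover the following result of~\cite[Section~3]{Sch2015}. As there, the inequality comes from Delsarte's positivity argument~\cite{Del1973}.

\begin{proposition}
\label{pro:odd_d}
Let $Y$ be a $d$-code in $X(m,q)$ with $d$ odd, and put $j=N-(d-1)/2$. Then~\eqref{eqn:bound} holds, with equality precisely when $Y$ is a $2j$-design. In that case the inner distribution of $Y$ depends only on $m$, $d$, and $q$.
\end{proposition}
\begin{proof}
The right-hand side of~\eqref{eqn:bound} equals $c_{m+1}^{\,j}$, and $\alpha_j$ vanishes on all ranks at least~$d$. Hence, by Proposition~\ref{pro:transforms},
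\[
\abs{Y}\,c_{m+1}^{\,j}{N\brack j}=\sum_{A,A'\in Y}\widehat\alpha_{N-j}(A-A')=\sum_{B\in X}\alpha_{N-j}(B)\,\Big\lvert\sum_{A\in Y}\ang{A,B}\Big\rvert^2.
\]
The term $B=0$ equals ${N\brack j}\abs{Y}^2$, while $\alpha_{N-j}$ is positive on ranks at most $2j$ and zero elsewhere. This proves the first two assertions.

Now suppose that equality holds and fix $(i,\t)$ with $i\ge d$. At most $j$ of the ranks $d,\dots,m$ have a given parity. By Lemma~\ref{lem:polynomials} below and Lagrange interpolation, some linear combination $f$ of characters $\ang{\,\cdot\,,B}$ with $\rank(B)\le2j$ agrees on these ranks with the indicator function of $X_{i,\t}$. Summing $f(A-A')$ over $Y\times Y$ gives $f(0)+a_{i,\t}=\abs{Y}\,\widehat f(0)/\abs{X}$, which determines $a_{i,\t}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Computation of the Fourier transforms}

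Here we prove Proposition~\ref{pro:transforms}. A \emph{class function} is a function on $X$ that is constant on each $X_{i,\t}$; the transform of a class function is again one. We say that a function has \emph{level at most $k$} if it is a linear combination of characters $\ang{\,\cdot\,,B}$ with $\rank(B)\le k$. Thus $\widehat f$ has level at most $k$ exactly when $f$ vanishes on all ranks greater than $k$.

Let $o(k,\e)$ be the order of the orthogonal group of a nonsingular symmetric $k\times k$ matrix of type $\e$. In the notation of~\eqref{eqn:binomial}, the classical formulae (see~\cite{Tay1992}) read
\begin{equation}
o(2j,\e)=\frac{2D_j}{q^j+\e\,\theta^j}\quad\text{and}\quad o(2j+1,\e)=2q^jD_j.   \label{eqn:orders}
\end{equation}
Our first lemma rests on the classical link between products of Gauss sums and representations of one form by another.

\begin{lemma}
\label{lem:polynomials}
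Let $k\ge0$. A class function $f$ has level at most $k$ if and only if there are polynomials $p_0,p_1$ of degree at most $k$ with $p_0(0)=p_1(0)$ such that
\[
f(A)=p_e(\omega(A))\quad\text{whenever $\rank(A)\equiv e\pmod 2$}.
\]
If $\lambda_e$ is the coefficient of $z^k$ in $p_e(z)$ and $B\in X_{k,\e}$, then the coefficient of $\ang{\,\cdot\,,B}$ in $f$ is
\begin{equation}
\tfrac12(\lambda_0+\e\lambda_1)\,q^{-mk}\,o(k,\e).   \label{eqn:top}
\end{equation}
\end{lemma}
\begin{proof}
Let $H=\diag(a_1,\dots,a_l)$ be nonsingular of type $\e$, where $\e=1$ if $l=0$. By~\eqref{eqn:omega},
\[
G_{l,\e}(A):=\e^{\rank(A)}\omega(A)^l=\prod_{h=1}^l\omega(a_hA)=q^{-ml}\sum_{T\in\F_q^{m\times l}}\ang{A,THT^T}.
\]
If $T$ has rank less than $l$, then so has $THT^T$. Otherwise $THT^T\in X_{l,\e}$, and each element of $X_{l,\e}$ arises from exactly $o(l,\e)$ matrices $T$. Hence
\[
G_{l,\e}=q^{-ml}\,o(l,\e)\sum_{B\in X_{l,\e}}\ang{\,\cdot\,,B}+(\text{a class function of level at most $l-1$}).
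\]
The sums $\sum_{B\in X_{l,\e}}\ang{\,\cdot\,,B}$ with $l\le k$ span the class functions of level at most $k$. By triangularity, so do the $G_{l,\e}$ with $l\le k$, which is the first assertion. The second follows since $G_{k,\e}$ occurs with coefficient $\tfrac12(\lambda_0+\e\lambda_1)$ in the expression for $f$ given by $p_0$ and $p_1$.
\end{proof}

This leads to an uncertainty principle.

\begin{lemma}
\label{lem:uncertainty}
Let $f$ be a class function of level at most $b$ that vanishes on all ranks greater than $a$. If $a+b<m$, then $f=0$.
\end{lemma}
\begin{proof}
We may assume that $a,b\ge 0$. Take $p_0,p_1$ of degree at most $b$ as in Lemma~\ref{lem:polynomials}. Each of the $b+1$ ranks $i=a+1,\dots,a+b+1$ supplies the two roots $\pm(\gamma/q)^i$ of the polynomial belonging to the parity of $i$, and all these roots are distinct and nonzero. One polynomial receives at least $b+1$ roots and so is zero. The other receives at least $b$ roots and also vanishes at $0$, because $p_0(0)=p_1(0)$. Hence it is zero too.
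\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:transforms}]
Each identity has the form $\widehat u=\mu v$ with a constant $\mu$. Put $k(v)=2j$ if $v$ is $\alpha_j$ or $\beta_j$, and $k(v)=2j+1$ if $v$ is $\phi_j$ or $\psi_j$. We first show that
\begin{equation}
\text{$\widehat u-\mu v$ has level at most $k(v)-1$}.   \label{eqn:claim}
\end{equation}
For $A$ of rank $i$, we have $\omega(A)^2=\theta^iq^{-i}$, and so
\[
q^{-2\ceil{i/2}}=
\begin{cases}\omega(A)^2&\text{for even $i$}\\ \theta q^{-1}\omega(A)^2&\text{for odd $i$},\end{cases}
\qquad
q^{-2\floor{i/2}}=
\begin{cases}\omega(A)^2&\text{for even $i$}\\ \theta q\,\omega(A)^2&\text{for odd $i$}.\end{cases}
\]
By~\eqref{eqn:binomial}, $v$ is therefore given by polynomials $p_0,p_1$ of degree at most $k=k(v)$ with $p_0(0)=p_1(0)$, and so has level at most $k$. The table lists $\mu$, the coefficients $\lambda_0,\lambda_1$, and the value of~\eqref{eqn:top}, computed from~\eqref{eqn:orders} and $m=n+N$.
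\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
v & \mu & D_j\lambda_0 & D_j\lambda_1 & \text{value of~\eqref{eqn:top}}\\\hline
\alpha_j & q^{(2n+1)j} & q^{2Nj} & \theta^jq^{(2N-1)j} & q^{-(2n+1)j}\\
\beta_j  & q^{(2N-1)j} & q^{2nj} & \theta^jq^{(2n+1)j} & \e\,\theta^jq^{-2Nj}\\
\phi_j   & q^{m+(2N-1)j} & q^{2nj} & 0 & q^{-m-(2N-1)j}\\
\psi_j   & \gamma\,q^{m-1+(2n-1)j} & 0 & \theta^jq^{(2N-1)j} & \e\,\theta^jq^{-m-2nj}
\end{array}
\]
For $B\in X_{k,\e}$, the product of $\mu$ and the last entry is $1$, $\omega(B)$, $1$, $\omega(B)$ in the four rows. In each case this is $u(B)$, the coefficient of $\ang{\,\cdot\,,B}$ in $\widehat u$. As $u$ vanishes on all ranks greater than $k$, this proves~\eqref{eqn:claim}. (If $k>m$, then~\eqref{eqn:claim} is trivial.)

Next observe that, together with $\widehat u=\mu v$, the proposition contains an identity $\widehat v=\mu'u$. From $c_m^{\,\floor{m/2}}=q^{m(m-1)/2}$ and $\gamma^2=\theta q$ we get $\mu\mu'=\abs{X}$ for the first three families and $\mu\mu'=\theta\abs{X}$ for the fourth. Likewise, $u(-A)=u(A)$ for the first three and $u(-A)=\theta u(A)$ for the fourth. By Fourier inversion, the transform of $\widehat u$ is thus $\mu\mu'u$. Hence the transform of $\widehat u-\mu v$ is $-\mu(\widehat v-\mu'u)$, which has level at most $k(u)-1$ by~\eqref{eqn:claim} for the second identity.

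So $\widehat u-\mu v$ has level at most $k(v)-1$ and vanishes on all ranks greater than $k(u)-1$. Finally, $k(u)+k(v)$ equals $2N$ or $2n+1$, and so is at most $m+1$. Lemma~\ref{lem:uncertainty} now gives $\widehat u=\mu v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
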